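\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\newcommand{\ecc}{\overline{\mathrm{co}}\,}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[On the gap between two numerical ranges]{On the gap between the
intrinsic and the spatial numerical range: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mart\'{\i}n, Mer\'{\i} and Pay\'a proved that any infinite-dimensional
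Banach space $X$ embeds isometrically in a Banach space $Y$ so that the
intrinsic numerical range of some operator from $X$ to $Y$ is larger
than the closed convex hull of its spatial numerical range. Their proof
rests on the Josefson-Nissenzweig theorem. We give a short proof which
needs only the Hahn-Banach theorem, Riesz's lemma and the equality case
of the Cauchy-Schwarz inequality.

The same construction allows $X$ to be a hyperplane of $Y$, a refinement
originally obtained from the theorems of James and of Elton and Odell.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $X$ is a Banach space over the real or complex field $\K$,
with closed unit ball $B_X$, unit sphere $S_X$ and dual $X^*$. A
\emph{superspace} of $X$ is a Banach space $Y$ together with a linear
isometry $J:X\longrightarrow Y$. An element $T$ of the space $L(X,Y)$ of
bounded linear operators then has a \emph{spatial numerical range}
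$$
W(T):=\{y^*(Tx)\ :\ x\in S_X,\ y^*\in S_{Y^*},\ y^*(Jx)=1\}
$$
and an \emph{intrinsic numerical range}
$$
V(T):=\{\Phi(T)\ :\ \Phi\in L(X,Y)^*,\ \|\Phi\|=\Phi(J)=1\}.
$$
By the Hahn-Banach theorem, $V(T)$ is unchanged if $L(X,Y)$ is replaced
by the linear span of $J$ and $T$, or by the space of all bounded
functions from $S_X$ to $Y$, as in \cite{MMP}. For a continuous seminorm
$p$ on $X$ we put $\|p\|:=\sup_{x\in S_X}p(x)$.

The closed convex hull $\ecc W(T)$ is always contained in $V(T)$. The
two sets agree when $X=Y$ (see \cite[\S 9]{BD}), and L.~Harris
\cite[Theorems 2 and 3]{Harris} showed that they also agree when $X$ has
finite dimension and when $Y$ is uniformly smooth. In the opposite
direction, M.~Mart\'{\i}n, J.~Mer\'{\i} and R.~Pay\'a
\cite[Theorem~2.1]{MMP} found, for each infinite-dimensional $X$, a
superspace and an operator for which the two sets differ.

Their starting point is an operator from $X$ to $c_0$ which fails to
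attain its norm. It comes from the Josefson-Nissenzweig theorem
\cite{Jos,Nis}, which provides a $w^*$-null sequence in $S_{X^*}$. The
difficulty of their argument lies in that theorem, whose standard proof
combines Rosenthal's $\ell_1$-theorem with a further analysis of
$\ell_1$-sequences in $X^*$ (see \cite{HJ} and \cite[Chapter~XII]{Die},
and \cite{Beh} for a later proof). To get $\dim Y/X=1$
\cite[Remark~2.3]{MMP}, they use James' theorem if $X$ is not reflexive,
and the Elton-Odell separation theorem, together with information from
its proof, if $X$ is reflexive. The later treatments we know of rely on
the same tools. V.~Kadets, M.~Mart\'{\i}n and M.~Soloviova
\cite[Example~3.3]{KMS} use the Josefson-Nissenzweig theorem to produce
a seminorm which fails to attain its norm, M.~Mart\'{\i}n and
T.~S.~S.~R.~K.~Rao \cite[Corollary~2]{MR} use it for a closely related
statement on $w^*$-compact convex sets, and \cite[\S 3]{Martin} quotes
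the hyperplane example from \cite{MMP}.

The purpose of this note is to prove these results of \cite{MMP} without
the theorems of Josefson-Nissenzweig, Rosenthal, James or Elton-Odell.

Section~\ref{sect-subspace} contains the whole proof of
\cite[Theorem~2.1]{MMP}. We keep from \cite{MMP} the reduction to a
failure of norm attainment, the weights $n/(n+1)$, and the form of the
norm of the superspace. Our contribution is a direct construction of the
seminorm from one functional and countably many distances to subspaces.
It treats all spaces at once, whether or not they are separable or
reflexive. Two classical devices lie behind it: borrowing strict
convexity from $\ell_2$ through an operator, as in Clarkson's renorming
\cite{Clarkson}, and measuring noncompactness by distances to
finite-dimensional subspaces.

The remaining sections are complements. In section~\ref{sect-hyperplane}
we adjust one choice in the construction to obtain $\dim Y/X=1$, and in
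section~\ref{sect-superspace} we deduce the renorming result of
\cite{MMP}.

\section{When the subspace is given}\label{sect-subspace}
We prove \cite[Theorem~2.1]{MMP} in the following form, in which both
ranges are computed.

\begin{theorem}\label{th-main}
Every infinite-dimensional Banach space $X$ has a superspace $Y$ for
which some norm-one operator $T\in L(X,Y)$ satisfies
$$
W(T)=\{0\}\qquad\text{and}\qquad V(T)=B_{\K}.
$$
In particular, $\ecc W(T)\neq V(T)$.
\end{theorem}

The work is done in a lemma. Its statement is known
\cite[Example~3.3]{KMS}; the point here is the proof.

\begin{lemma}\label{lemma-seminorm}
On every infinite-dimensional Banach space $X$ there is a continuous
seminorm $p$ such that $\|p\|=1$ and $p(x)<1$ for all $x\in S_X$.
\end{lemma}

\begin{proof}
Take a linearly independent sequence $\{x_k^*\}$ in $X^*$ with
$\sum_k\|x_k^*\|^2<1$, and define $A\in L(X,\ell_2)$ by
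$Ax=\{x_k^*(x)\}$. The only properties of $A$ that we use are these:
\begin{equation}\label{eq-A}
A\text{ is compact},\qquad \dim A(X)=\infty,\qquad \|A\|<1.
\end{equation}
Let $\G$ be the set of nonzero finite-dimensional subspaces of $\ell_2$,
directed by inclusion, and put
\begin{equation}\label{eq-m}
d_G(x):=\dist\bigl(x,A^{-1}(G)\bigr),\qquad
m:=\inf_{G\in\G}\ \sup_{x\in S_X}\bigl(\|Ax\|+d_G(x)\bigr).
\end{equation}
The seminorms $d_G$ decrease as $G$ grows. Each $A^{-1}(G)$ is a proper
closed subspace of $X$, so Riesz's lemma gives $\|d_G\|=1$. Hence
$m\geq 1$.

We first replace $\|Ax\|$ by a single coordinate of $Ax$. For each
$H\in\G$ pick $x_H\in S_X$ with
$$
\|Ax_H\|+d_H(x_H)>m-\frac{1}{\dim H}.
$$
Since $A$ is compact, a subnet of $\{Ax_H\}$ converges in norm. Write
its limit as $te$, with $t\geq0$ and $e\in S_{\ell_2}$. Along this
subnet $\dim H\to\infty$, both $\|Ax_H\|$ and $|\langle Ax_H,e\rangle|$
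tend to $t$, and, for any fixed $G$, we eventually have $d_G\geq d_H$.
Therefore
\begin{equation}\label{eq-lower}
\sup_{x\in S_X}\bigl(|\langle Ax,e\rangle|+d_G(x)\bigr)\geq m
\qquad\bigl(G\in\G\bigr).
\end{equation}

Next, for $n\in\N$, choose $G_n\in\G$ for which the supremum in
Eq.~\eqref{eq-m} is less than $m+1/n$. Enlarging $G_n$, we may assume
that $e\in G_n$. By Eq.~\eqref{eq-lower}, the seminorms
$$
q_n(x):=|\langle Ax,e\rangle|+d_{G_n}(x)\qquad\bigl(x\in X\bigr)
$$
satisfy $\|q_n\|\geq m$. However,
\begin{equation}\label{eq-upper}
\limsup_n q_n(x)<m\qquad\bigl(x\in S_X\bigr).
\end{equation}
Indeed, if $Ax\in\K e$, then $d_{G_n}(x)=0$, so $q_n(x)=\|Ax\|<1\leq m$
for all $n$. If $Ax\notin\K e$, then the Cauchy-Schwarz inequality is
strict, that is, $\delta:=\|Ax\|-|\langle Ax,e\rangle|>0$, and
$q_n(x)<m+1/n-\delta$ by the choice of $G_n$.

Finally, the seminorm
$$
p(x):=\sup_{n\in\N}\ \frac{n}{n+1}\,\frac{q_n(x)}{\|q_n\|}
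\qquad\bigl(x\in X\bigr)
$$
has $\|p\|=1$. For $x\in S_X$, each term of this supremum is less than
$1$, and so is the upper limit of the terms, by Eq.~\eqref{eq-upper}.
Thus $p(x)<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
With $p$ as in the lemma, give $Y=X\oplus X$ the norm
$$
\|(x,u)\|=\max\{\|x\|,\ p(x)+\|u\|\}.
$$
It lies between $\max\{\|x\|,\|u\|\}$ and $\|x\|+\|u\|$, so $Y$ is
complete and the operators $Jx=(x,0)$ and $Tx=(0,x)$ are isometries. We
have
\begin{equation}\label{eq-norm}
\|\alpha Jx+\beta Tx\|=\max\{|\alpha|,\ |\alpha|\,p(x)+|\beta|\}
\qquad\bigl(x\in S_X,\ \alpha,\beta\in\K\bigr).
\end{equation}
Let $x\in S_X$ and $y^*\in S_{Y^*}$ satisfy $y^*(Jx)=1$. By
Eq.~\eqref{eq-norm}, $|1+\beta y^*(Tx)|\leq1$ whenever
$|\beta|\leq1-p(x)$. As $p(x)<1$, this forces $y^*(Tx)=0$. So
$W(T)=\{0\}$.

Taking the supremum over $x$ in Eq.~\eqref{eq-norm} gives
$\|\alpha J+\beta T\|=|\alpha|+|\beta|$. Hence, for each $\mu\in B_\K$,
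the formula $\Phi(\alpha J+\beta T)=\alpha+\beta\mu$ defines a norm-one
functional on the span of $J$ and $T$ with $\Phi(J)=1$ and
$\Phi(T)=\mu$. Thus $B_\K\subseteq V(T)$, and equality holds because
$\|T\|=1$.
\end{proof}

\begin{remark}
The strict inequality in Eq.~\eqref{eq-upper} is all that the theorem
requires. The Josefson-Nissenzweig theorem gives much more, namely
pointwise convergence to zero, and this is why the auxiliary operator of
\cite[Lemma~2.2]{MMP} takes its values in $c_0$. We neither use nor
reprove these stronger facts.
\end{remark}

\section{When the subspace is a hyperplane}\label{sect-hyperplane}
We now turn to the refinement given in \cite[Remark~2.3]{MMP}.

\begin{theorem}\label{th-hyperplane}
Every infinite-dimensional Banach space $X$ has a superspace $Y$ with
$\dim Y/X=1$ for which some rank-one operator $T\in L(X,Y)$ and some
$r>0$ satisfy
$$
W(T)=\{0\}\qquad\text{and}\qquad V(T)\supseteq rB_\K.
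$$
\end{theorem}

It will be enough to choose the operator $A$ so that $m>1$. The next
lemma supplies its first coordinate.

\begin{lemma}\label{lemma-functional}
For every infinite-dimensional Banach space $Z$ there are
$z^*\in B_{Z^*}$ and $c>1$ such that
$$
\sup_{z\in B_Z}\bigl(|z^*(z)|+\dist(z,F)\bigr)\geq c
$$
for all finite-dimensional subspaces $F$ of $Z$.
\end{lemma}

\begin{proof}
Otherwise, for all $z^*\in B_{Z^*}$ and $\eps>0$ there is a
finite-dimensional subspace $F$ with
\begin{equation}\label{eq-contra}
|z^*(z)|+\dist(z,F)\leq(1+\eps)\|z\|\qquad\bigl(z\in Z\bigr),
\end{equation}
and any larger $F$ works as well. We construct $z_1,z_2,\ldots\in S_Z$,
at mutual distances at least $1$, whose sums $s_n=z_1+\dots+z_n$ satisfy
$\|s_n\|>n-1/4$.

Start with any $z_1\in S_Z$. Given $z_1,\dots,z_n$, choose
$z_n^*\in S_{Z^*}$ and $\eps>0$ with
$$
z_n^*(s_n)=\|s_n\|\qquad\text{and}\qquad \|s_n\|+1>(1+\eps)(n+3/4).
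$$
Take $F$ containing $z_1,\dots,z_n$ and satisfying Eq.~\eqref{eq-contra}
for $z_n^*$ and $\eps$. As $F$ is finite-dimensional, there is
$z_{n+1}\in S_Z$ with $\dist(z_{n+1},F)=1$. After multiplying it by a
scalar of modulus one, we have $z_n^*(z_{n+1})\geq0$. Then
$$
(1+\eps)\|s_{n+1}\|\geq z_n^*(s_{n+1})+\dist(s_{n+1},F)\geq\|s_n\|+1,
$$
so $\|s_{n+1}\|>n+3/4$, and the induction is complete.

Since $z_n^*(s_n)>n-1/4$, we have $\re z_n^*(z_k)>3/4$ for $k\leq n$. A
$w^*$-cluster point $z^*\in B_{Z^*}$ of $\{z_n^*\}$ therefore satisfies
$|z^*(z_k)|\geq3/4$ for all $k$. Eq.~\eqref{eq-contra}, for this $z^*$
and $\eps=1/12$, now gives a finite-dimensional $F$ with
$\dist(z_k,F)\leq1/3$ for all $k$. Choosing a point of $F$ nearest to
each $z_k$, we obtain a bounded sequence in $F$ with mutual distances at
least $1/3$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-hyperplane}]
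Let $A_0\in L(X,\ell_2)$ satisfy Eq.~\eqref{eq-A}, and let $Q$ be the
quotient map of $X$ onto the infinite-dimensional space $Z=X/\ker A_0$.
Take $z^*$ and $c$ from Lemma~\ref{lemma-functional}, fix
$1/c<\theta<1$, and define
$$
Ax=\bigl(\theta z^*(Qx),\ (1-\theta)A_0x\bigr)\in
\K\oplus_2\ell_2\equiv\ell_2\qquad\bigl(x\in X\bigr).
$$
Then $A$ satisfies Eq.~\eqref{eq-A}, so we may run the proof of
Lemma~\ref{lemma-seminorm} with it; we keep the notation of that proof.
Since $\ker A=\ker Q$, for $G\in\G$ the space $F=Q(A^{-1}(G))$ is
finite-dimensional and $d_G(x)=\dist(Qx,F)$. Hence
$$
\|Ax\|+d_G(x)\geq\theta\bigl(|z^*(Qx)|+\dist(Qx,F)\bigr)
\qquad\bigl(x\in X\bigr).
$$
As $Q(B_X)$ is dense in $B_Z$, it follows that $m\geq\theta c>1$.

Put $r=m-1$ and $x^*(x)=\langle Ax,e\rangle$, and pick $u_n\in S_X$ with
$q_n(u_n)>\|q_n\|-1/n$. The definitions of $p$ and $q_n$ give
\begin{equation}\label{eq-un}
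p(u_n)\longrightarrow1\qquad\text{and}\qquad
|x^*(u_n)|\geq q_n(u_n)-1>r-1/n.
\end{equation}
Give $Y=X\oplus\K$ the norm
$\|(x,\lambda)\|=\max\{\|x\|,\ p(x)+|\lambda|\}$, and let $Jx=(x,0)$ and
$Tx=(0,x^*(x))$. Since $\|x^*\|\leq 1$, we have $\|Jx+\beta Tx\|=1$ for
$x\in S_X$ and $|\beta|\leq1-p(x)$, so $W(T)=\{0\}$ as before.
Evaluating at $u_n$ and using Eq.~\eqref{eq-un}, we get
$$
\|\alpha J+\beta T\|\geq|\alpha|+r|\beta|
\qquad\bigl(\alpha,\beta\in\K\bigr).
$$
So, for $|\mu|\leq r$, the functional
$\alpha J+\beta T\longmapsto\alpha+\beta\mu$ has norm one, and
$\mu\in V(T)$.
\end{proof}

\section{When the superspace is given}\label{sect-superspace}
In the terminology of \cite{MMP}, $Y$ has the \emph{FR-property} when
$\ecc W(T)=V(T)$ for all bounded linear operators $T$ from closed
subspaces of $Y$ into $Y$. James' theorem is used in
\cite[Proposition~3.3]{MMP} to show that a renorming destroys this
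property in any non-reflexive space. The hyperplane theorem contains
that result and makes the hypothesis of non-reflexivity unnecessary, as
could also be read off from \cite[Remark~2.3]{MMP}.

\begin{corollary}
Every infinite-dimensional Banach space is isomorphic to a space without
the FR-property.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{th-hyperplane} to a closed hyperplane $X$ of the
given space. The resulting superspace $Y$ lacks the FR-property, and
both $Y$ and the given space are isomorphic to $X\oplus\K$.
\end{proof}

\end{document}
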